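\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{application}[theorem]{Application}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand*{\st}{\mathrm{st}}
\newcommand*{\EHA}{\mathsf{E\text{-}HA}^\omega}
\newcommand*{\EPA}{\mathsf{E\text{-}PA}^\omega}
\newcommand*{\EHAst}{\mathsf{E\text{-}HA}^\omega_\st}
\newcommand*{\HA}{\mathsf{HA}}
\newcommand*{\EL}{\mathsf{EL}}
\newcommand*{\FAN}{\mathsf{FAN}}
\newcommand*{\bb}{\mathrm b}
\newcommand*{\B}{\mathrm B}
\newcommand*{\DGb}{\mathsf{DG}_\bb}
\newcommand*{\DGB}{\mathsf{DG}_\B}
\newcommand*{\AC}{\mathsf{AC}}
\newcommand*{\ACe}{\mathsf{AC}^{\mathrm{ext}}}
\newcommand*{\mAC}{\mathsf{mAC}^\omega}
\newcommand*{\Rw}{\mathsf R^\omega}
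\newcommand*{\Iw}{\mathsf I^\omega}
\newcommand*{\MAJ}{\mathsf{MAJ}^\omega}
\newcommand*{\Std}{\mathsf S}
\newcommand*{\SAT}{\mathsf{SAT}}
\newcommand*{\Ch}{\mathsf C}
\newcommand*{\Q}{\mathsf Q}
\newcommand*{\EXH}{\mathsf{EXH}}
\newcommand*{\SUP}{\mathsf{SUP}}
\newcommand*{\GM}{\mathsf{GM}}
\newcommand*{\V}{\mathsf V}
\newcommand*{\W}{\mathsf W}
\newcommand*{\Tall}{\mathsf T_\forall}
\newcommand*{\lv}{\operatorname{lv}}
\newcommand*{\ul}[1]{\underline{#1}}
\newcommand*{\maj}{\leq^*}
\newcommand*{\fst}{\forall^{\st}}
\newcommand*{\est}{\exists^{\st}}
\newcommand*{\mf}{\tilde\forall}
\newcommand*{\me}{\tilde\exists}
\newcommand*{\mfst}{\tilde\forall^{\st}}
\newcommand*{\mest}{\tilde\exists^{\st}}

\begin{document}

\title{Standardisation and saturation in the intuitionistic nonstandard bounded interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
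We extend the soundness theorems of Dinis and Gaspar's realisability and functional interpretation from monotone choice, which only bounds witnesses, to standardisation in its choice form, saturation and full choice, for all external formulas and all finite types. The extracted bounds remain closed terms of G\"odel's~$T$.

For the functional interpretation we determine the internal theory that this requires, and we find a sharp threshold. If standardisation and saturation have domains of type level at most~$2$, then the extension is conservative over Heyting arithmetic. At level~$3$ it interprets third-order arithmetic, and in all types it has the strength of classical higher-order arithmetic.

We also show that the realisability admits universal transfer, and we answer two questions of Van den Berg, Briseid and Safarik on saturation.
\end{abstract}

\section{Introduction}

Dinis and Gaspar~\cite{DG} gave a realisability~$\bb$ and a functional interpretation~$\B$ of intuitionistic nonstandard arithmetic, building on~\cite{BBS12,FG,FN,FO05}. Their soundness theorems cover a \emph{monotone} choice principle, which applies to monotone arguments and returns a bound on a witness. Nelson's internal set theory~\cite{N77,N88} has instead the exact principles
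\begin{align*}
 \fst x\,\est y\,\Phi(x,y)&\to\est f\,\fst x\,\Phi(x,fx) &&\text{(standardisation, in choice form)},\\
 \fst x\,\exists y\,\Phi(x,y)&\to\exists f\,\fst x\,\Phi(x,fx) &&\text{(saturation)}.
\end{align*}
The earlier results closest to this article are the following.
\begin{enumerate}
 \item Van den Berg, Briseid and Safarik~\cite{BBS17} show that their system~$\mathsf H$, based on finiteness rather than majorisability, proves saturation for $x$ of type~$0$. They show that $\mathsf H$ with full saturation has only the strength of arithmetic. They leave open whether $\mathsf H$ proves full saturation and whether adding it is conservative over $\EHA$.
 \item Sanders~\cite{S} finds a standard part map in Dinis and Gaspar's system, and studies which transfer and continuity principles contradict the system. He also uses that internal axioms pass through its soundness theorem.
 \item Kohlenbach~\cite{K98} extracts bounds from intuitionistic proofs, without a standardness predicate, that use full choice and comprehension for $\exists$-free formulas. So it is known that large proof-theoretic strength can coexist with bounds in~$T$.
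\end{enumerate}
General frameworks for interpretations of this kind have since been developed~\cite{BO,DO,FO25}. As far as we know, none of this work interprets the two exact principles in all types when standardness is closed under majorisability.

The obstacle is that the bounds for $y$ and $\Phi$ depend on a majorant of $x$, whereas $fx$ may depend only on $x$. We overcome it with \emph{least} majorants. The operation that selects them is not computable, but it is majorised by the identity, so it leaves no trace in the extracted terms.

Our contribution has three parts.
\begin{enumerate}
 \item We add both principles, and choice for all external formulas, to both soundness theorems (theorems~\ref{soundb} and~\ref{soundB}). The terms are still closed terms of $T$. The verifying theory has to grow, and for $\B$ we find the weakest possible one when the type level of $x$ is at most $0$, $1$ or $2$, or is unrestricted (theorem~\ref{char}).
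 \item We measure the two principles over the theory of $\B$ by the type level of $x$ (theorem~\ref{char}, application~\ref{appl} and proposition~\ref{levelone}):
 \begin{enumerate}
  \item at level $0$ they are provable;
  \item at levels $1$ and $2$ they are conservative over $\HA$ but not over $\EHA$;
  \item at level $3$ each proves the consistency of second-order arithmetic;
  \item in all types each yields exactly the $\exists$-free theorems of classical higher-order arithmetic, in contrast with saturation over $\mathsf H$.
 \end{enumerate}
 \item We show that $\bb$ interprets universal transfer on top of all these principles (theorem~\ref{transfer}), and we answer both questions on $\mathsf H$ in the negative (proposition~\ref{levelone}).
\end{enumerate}

\section{Framework}

We work over extensional Heyting arithmetic in all finite types $\EHA$, whose classical version is $\EPA$. The \emph{level} of a type is given by $\lv 0=0$ and $\lv(\rho\to\sigma)=\max(\lv\rho+1,\lv\sigma)$. At higher types, $=$ and $\leq$ are pointwise, and a number also denotes the constant functional with that value. Underlined letters are tuples.

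\begin{definition}
Strong majorisability is $\leq$ at type $0$, and at type $\rho\to\sigma$ it is
\[ x\maj z\ :\equiv\ \forall v\,\forall u\maj v\,(xu\maj zv\wedge zu\maj zv). \]
We call $z$ \emph{monotone} if $z\maj z$, and $\mf,\me$ range over monotone objects. A formula $\Theta(\ul a)$ is \emph{increasing} in $\ul a$ if $\Theta(\ul a)\wedge\ul a\maj\ul a'\to\Theta(\ul a')$, and \emph{decreasing} if $\Theta(\ul a')\wedge\ul a\maj\ul a'\to\Theta(\ul a)$.
\end{definition}

We use freely the following facts, provable in $\EHA$~\cite{Bez,K08}. The relation $\maj$ is transitive, every majorant is monotone, every closed term has a closed majorant (Howard's theorem), and at a type $\ul\rho\to0$ we have
\begin{equation}\label{unfold}
 x\maj z\ \leftrightarrow\ \forall\ul v\,\forall\ul u\maj\ul v\,(x\ul u\leq z\ul v\wedge z\ul u\leq z\ul v).
\end{equation}

The next two definitions are from~\cite{DG}. \emph{Internal} formulas, those without $\st$, are written $\phi,\psi,\chi$, and arbitrary formulas are written $\Phi,\Psi,\Theta$. Formulas in schemata may have parameters. The quantifiers $\fst,\est$ range over standard objects.

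\begin{definition}
The theory $\EHAst$ adds to $\EHA$ a predicate $\st$ at each type, induction over the standard numbers for all formulas, and axioms saying that $\st$ respects equality, holds of closed terms, is closed under application and is closed downwards under $\maj$. Unrestricted induction remains limited to internal formulas. Consider the principles
\begin{align*}
 \mAC:&\quad \mfst x\,\mest y\,\Phi\to\mest Y\,\mfst x\,\me y\maj Yx\;\Phi,\\
 \Rw:&\quad \forall x\,\est y\,\Phi\to\mest z\,\forall x\,\exists y\maj z\;\Phi,\\
 \MAJ:&\quad \fst x\,\est y\,(x\maj y),\\
 \mathsf{IP}:&\quad (\Theta\to\mest y\,\Psi)\to\mest z\,(\Theta\to\me y\maj z\;\Psi),\\
 \Iw:&\quad \mfst\ul z\,\exists\ul x\,\forall\ul y\maj\ul z\;\phi\to\exists\ul x\,\fst\ul y\,\phi,\\
 \mathsf M^\omega:&\quad (\mfst x\,\phi\to\psi)\to\mest y\,(\mf x\maj y\;\phi\to\psi).
\end{align*}
\begin{enumerate}
 \item $\DGb$ is $\EHAst+\mAC+\Rw+\MAJ$ plus $\mathsf{IP}$ for the $\Theta$ built from internal atomic formulas by $\wedge,\vee,\to,\forall,\exists,\mfst$.
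 \item $\DGB$ is $\EHAst+\mAC+\Rw+\MAJ+\Iw+\mathsf M^\omega$ plus $\mathsf{IP}$ for $\Theta\equiv\mfst x\,\phi$.
\end{enumerate}
\end{definition}

As noted in~\cite{DG}, these principles extend to tuples, and $\Iw$ implies the bounded universal disjunction principle that is also listed there.

\begin{definition}
The formulas $\Phi^\bb\equiv\mest\ul a\,\Phi_\bb(\ul a)$ and $\Phi^\B\equiv\mest\ul a\,\mfst\ul b\,\Phi_\B(\ul a;\ul b)$ are defined recursively. Both translations fix internal atomic formulas and send $\st(t)$ to $\mest a\,[t\maj a]$. With the new matrix in square brackets, the other clauses are
\begin{align*}
 (\Phi\circ\Psi)^\bb&:\equiv\mest\ul a,\ul c\,[\Phi_\bb(\ul a)\circ\Psi_\bb(\ul c)]\qquad(\circ\in\{\wedge,\vee\}),\\
 (\Phi\to\Psi)^\bb&:\equiv\mest\ul C\,[\mfst\ul a\,(\Phi_\bb(\ul a)\to\Psi_\bb(\ul C\,\ul a))],\\
 (Qx\,\Phi)^\bb&:\equiv\mest\ul a\,[Qx\,\Phi_\bb(\ul a)]\qquad(Q\in\{\forall,\exists\}),\\
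 (\Phi\wedge\Psi)^\B&:\equiv\mest\ul a,\ul c\,\mfst\ul b,\ul d\,[\Phi_\B(\ul a;\ul b)\wedge\Psi_\B(\ul c;\ul d)],\\
 (\Phi\vee\Psi)^\B&:\equiv\mest\ul a,\ul c\,\mfst\ul e,\ul f\,[\mf\ul b\maj\ul e\;\Phi_\B(\ul a;\ul b)\vee\mf\ul d\maj\ul f\;\Psi_\B(\ul c;\ul d)],\\
 (\Phi\to\Psi)^\B&:\equiv\mest\ul C,\ul B\,\mfst\ul a,\ul d\,[\mf\ul b\maj\ul B\,\ul a\,\ul d\;\Phi_\B(\ul a;\ul b)\to\Psi_\B(\ul C\,\ul a;\ul d)],\\
 (\forall x\,\Phi)^\B&:\equiv\mest\ul a\,\mfst\ul b\,[\forall x\,\Phi_\B(\ul a;\ul b)],\\
 (\exists x\,\Phi)^\B&:\equiv\mest\ul a\,\mfst\ul c\,[\exists x\,\mf\ul b\maj\ul c\;\Phi_\B(\ul a;\ul b)].
\end{align*}
\end{definition}

\begin{theorem}[Dinis and Gaspar~\cite{DG}]\label{DGthm}\mbox{}
\begin{enumerate}
 \item Both translations fix internal formulas, and $\Phi_\B$ is internal. Provably in $\EHAst$, the formulas $\Phi_\bb(\ul a)$ and, for monotone $\ul b$, $\Phi_\B(\ul a;\ul b)$ are increasing in $\ul a$.
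 \item If $\DGb\vdash\Phi$, then $\EHAst\vdash\Phi_\bb(\ul t)$ for some closed monotone $\ul t$.
 \item If $\DGB\vdash\Phi$, then $\EHAst\vdash\mfst\ul b\,\Phi_\B(\ul t;\ul b)$ for some closed monotone $\ul t$.
 \item $\DGB\vdash\Phi\leftrightarrow\Phi^\B$.
\end{enumerate}
\end{theorem}

To \emph{erase} $\st$ is to replace each $\st(t)$ by $0=0$. This turns proofs in $\EHAst$ into proofs in $\EHA$. We write $|\Phi|(\ul a)$ for the erasure of $\Phi_\bb(\ul a)$.

Next come the principles to be interpreted, and then the internal theories in which their interpretations will be verified.

\begin{definition}
Let $0\leq n\leq\omega$. For all $\Phi$ and all types of $y$, we define:
\begin{enumerate}
 \item \emph{standardisation} $\Std_n$: $\fst x^\sigma\,\est y\,\Phi(x,y)\to\est f\,\fst x\,\Phi(x,fx)$, for $\lv\sigma\leq n$;
 \item \emph{saturation} $\SAT_n$: $\fst x^\sigma\,\exists y\,\Phi(x,y)\to\exists f\,\fst x\,\Phi(x,fx)$, for $\lv\sigma\leq n$;
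 \item \emph{external choice} $\ACe$: $\forall x^\sigma\,\exists y\,\Phi(x,y)\to\exists f\,\forall x\,\Phi(x,fx)$, for all $\sigma$.
\end{enumerate}
The restriction of $\ACe$ to internal formulas is $\AC$. We put $\Ch_0:=\Std_0+\SAT_0$, and $\Ch_n:=\Std_n+\SAT_n+\ACe$ for $n\geq1$.
\end{definition}

\begin{definition}
Consider the internal sentences
\begin{align*}
 \Q_\sigma:&\quad\exists E\,\forall g^{\sigma\to0}\,\big(Eg=0\leftrightarrow\forall x\,(gx=0)\big),\\
 \EXH_\sigma:&\quad\exists E\,\forall g^{\sigma\to0}\,\big(Eg=0\leftrightarrow\forall x\leq1\,(gx=0)\big),\\
 \SUP:&\quad\exists M\,\forall g^2,i^0\,\big(Mg\leq i\leftrightarrow\forall\beta\leq1\,(g\beta\leq i)\big),\\
 \GM_\sigma:&\quad\exists w\,\forall z^\sigma\,\forall x\maj z\,(x\maj wx).
\end{align*}
We put $\V_0:=\EHA$, $\V_1:=\W_1:=\EHA+\AC$, $\V_2:=\V_1+\EXH_{0\to0}$, $\W_2:=\V_1+\SUP$ and, for $3\leq n\leq\omega$,
\[ \V_n:=\V_1+\{\Q_\sigma:\lv\sigma<n\},\qquad \W_n:=\V_n+\{\GM_\sigma:\lv\sigma\leq n\}. \]
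\end{definition}

In Escard\'o's terminology~\cite{E}, $\EXH_\sigma$ says that $\{x:x\leq1\}$ is exhaustible. Clearly $\W_2\vdash\V_2$. All the $\V_n$, and $\W_\omega$, are true in the full set-theoretic type structure.

We call an internal formula \emph{$\exists$-free} if it contains neither $\exists$ nor $\vee$. We need the following consequence of Kreisel's modified realisability.

\begin{theorem}[{\cite[section~3.4]{T73}, \cite[chapter~5]{K08}}]\label{mr}
Let $\phi(\ul x)$ and $\psi(\ul x,\ul y)$ be $\exists$-free, with all free variables shown and $\ul y$ possibly empty. If $\V_1\vdash\phi(\ul x)\to\exists\ul y\,\psi(\ul x,\ul y)$, then $\EHA\vdash\phi(\ul x)\to\psi(\ul x,\ul t\,\ul x)$ for some closed terms $\ul t$.
\end{theorem}

\section{Least majorants}

\begin{definition}
A \emph{majorising pair} at type $\sigma$ consists of $r,m$ of type $\sigma\to\sigma$ such that
\[ \forall x\,(rx\maj mx)\qquad\text{and}\qquad\forall z\,\forall x\maj z\,(mx\maj z). \]
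The pair is:
\begin{enumerate}
 \item \emph{local at $k$} if $\forall x\,(mx\maj k)$ and $\forall x\maj k\,(rx=x)$;
 \item \emph{total} if $\forall z\,\forall x\maj z\,(rx=x)$.
\end{enumerate}
\end{definition}

Thus $mx$ is a least majorant of $x$ whenever $rx=x$. Two lemmas prepare the construction of such pairs.

\begin{lemma}\label{charterm}
Let $\phi$ be built from equations by $\wedge$, $\to$ and quantifiers $\forall x^\sigma$ and $\forall x^\tau\leq1$. Given witnesses of the corresponding $\Q_\sigma$ and $\EXH_\tau$, there is a term $t_\phi$ in these witnesses and the free variables of $\phi$ such that, provably in $\EHA$, $t_\phi=0\leftrightarrow\phi$.
\end{lemma}

\begin{proof}
Take $|s-s'|$ for $s=s'$, $t_\phi+t_\psi$ for $\phi\wedge\psi$, $(1-\min(t_\phi,1))\cdot t_\psi$ for $\phi\to\psi$, and $E(\lambda x.t_\phi)$ for a quantifier with witness $E$.
\end{proof}

\begin{lemma}\label{envelope}
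The following is provable in $\EHA$. Let $\ul v\mapsto\ul v'$ be an operation such that $\ul u\maj\ul v$ implies $\ul u'\maj\ul v$ and $\ul v'=\ul v$. Suppose that $h$ is an \emph{envelope} of $y$, meaning that each $h\ul v$ is the least upper bound of $\{y\ul u:\ul u\maj\ul v'\}$. Then $y\maj h$, and $y\maj z$ implies $h\maj z$.
\end{lemma}

\begin{proof}
Let $\ul u\maj\ul v$. Since $\ul v'=\ul v$, we have $y\ul u\leq h\ul v$. Every $\ul w\maj\ul u'$ satisfies $\ul w\maj\ul v$, so $y\ul w\leq h\ul v$, and also $y\ul w\leq z\ul v$ if $y\maj z$. By leastness $h\ul u\leq h\ul v$, and $h\ul u\leq z\ul v$ if $y\maj z$. Now apply~\eqref{unfold}.
\end{proof}

\begin{lemma}\label{pairs}
Let $\lv\sigma\leq n\leq\omega$.
\begin{enumerate}
 \item $\V_n$ proves that for every monotone $k^\sigma$ there is a majorising pair local at $k$.
 \item If $n\geq1$, then $\W_n$ proves that there is a total majorising pair at type $\sigma$.
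\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sigma=\ul\rho\to0$.
\begin{description}
 \item[$n\leq2$.] The types $\ul\rho$ have level at most $1$. At such types we use the familiar operation $u'\ul i:=\max_{\ul j\leq\ul i}u\ul j$, which is the identity at type $0$. By~\eqref{unfold}, $u\maj v$ holds if and only if $u\leq v$ and $v'=v$. So the operation is as in lemma~\ref{envelope}, we have $u\maj u'$, and $u\maj v'$ is equivalent to $u\leq v'$.

 There are terms $\ul\pi$ such that $\ul\pi(\ul v,\beta)$ runs through $\{\ul u:\ul u\leq\ul v\}$ as $\beta$ runs through the binary sequences. Namely, let $\pi_j(\ul v,\beta)\ul i$ be the least $c\leq v_j\ul i$ with $\beta\langle j,\ul i,c\rangle\neq0$, and $0$ if there is none. We obtain a given $\ul u\leq\ul v$ by letting $\beta$ code its graph.

 For point~2, let $rx:=x$ and let $mx$ be the envelope of $x$. If $\lv\sigma\leq1$, then $mx\ul v$ is a finite maximum, given by a term. If $\lv\sigma=2$, then $mx\ul v=M(\lambda\beta.\,x\,\ul\pi(\ul v',\beta))$ with $M$ from $\SUP$. Lemma~\ref{envelope} shows that this is a majorising pair.

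 For point~1, let $rx:=\lambda\ul u.\min(x\ul u,k\ul u')$. By~\eqref{unfold} we have $rx\maj k$, and $x\maj z$ implies $rx\maj z$. If $x\maj k$, then $x\ul u\leq k\ul u'$, so $rx=x$. By lemma~\ref{envelope} it is enough to define $mx$ as the envelope of $rx$. If $\lv\sigma\leq1$, then this is again a finite maximum. If $\lv\sigma=2$, then $\EXH_{0\to0}$ gives a characteristic term for $\forall\beta\leq1\,(rx\,\ul\pi(\ul v',\beta)\leq i)$. This formula holds for $i=k\ul v'$, so bounded search gives the least such $i$.

 \item[$n\geq3$.] We take $\ul v':=\ul v$. The formulas $x\maj z$ and $\forall\ul u\maj\ul v\,(x\ul u\leq i)$ are $\exists$-free with quantifiers of level less than $n$, so they have characteristic terms by lemma~\ref{charterm}. Let $w$ be $\lambda x.k$ for point~1, and a witness of $\GM_\sigma$ for point~2. We define $r$ and $m$ by cases. If $x\maj wx$, then
 \[ rx:=x,\qquad mx\ul v:=\min\{i\leq wx\ul v:\forall\ul u\maj\ul v\,(x\ul u\leq i)\}, \]
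 so that $mx$ is the envelope of $x$. Otherwise $rx:=mx:=0$. By lemma~\ref{envelope}, and since $0\maj z$ for monotone $z$, this is a majorising pair. It is local at $k$ for the first choice of $w$ and total for the second.\qedhere
\end{description}
\end{proof}

The next lemma is the common core of the two soundness theorems. The choice function that it produces is majorised by the \emph{given} bound $Y$.

\begin{lemma}\label{core}
The following is provable in $\V_1$. Let $\psi(x,y,\ul a)$ be increasing in $\ul a$, let $(r,m)$ be a majorising pair, and let $Y,\ul A$ be monotone. If
\[ \forall x\,\exists y\maj Y(mx)\;\psi(rx,y,\ul A(mx)), \]
then
\[ \exists f\maj Y\;\forall z\,\forall x\maj z\,\big(rx=x\to\psi(x,fx,\ul Az)\big). \]
The same holds with the bounds on $y$ and $f$ both deleted. For the pair $r=m=\lambda x^0.\min(x,k)$, the theory $\V_0$ suffices.
\end{lemma}

\begin{proof}
By $\AC$ there is an $f$ with $fx\maj Y(mx)$ and $\psi(rx,fx,\ul A(mx))$ for all $x$. Let $x\maj z$. Then $mx\maj z$, so $fx\maj Y(mx)\maj Yz$ and $\ul A(mx)\maj\ul Az$. The first fact and the monotonicity of $Y$ give $f\maj Y$. The second gives $\psi(rx,fx,\ul Az)$, and we conclude by extensionality. The version without bounds is proved by omitting $Y$.

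For the special pair, the hypothesis depends on $x$ only through $\min(x,k)$. Induction gives a choice function $f_0$ on $\{0,\dots,k\}$, and we take $fx:=f_0(\min(x,k))$.
\end{proof}

Conversely, standardisation and saturation produce quantifier functionals. The reason is that an extensional functional giving merely \emph{some} upper bound already detects whether its argument is zero.

\begin{lemma}\label{reverse}
Each of $\EHAst+\MAJ+\Std_n$ and $\EHAst+\MAJ+\SAT_n$ proves:
\begin{enumerate}
 \item $\EXH_\sigma$, if $\lv\sigma+1\leq n$;
 \item $\Q_\sigma$, if $\lv\sigma+3\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
\begin{enumerate}
 \item A standard $X^{\sigma\to0}$ has a standard majorant $Z$. If $x\leq1$, then $x\maj1$, so $Xx\leq Z1$. Hence
 \[ \fst X\,\exists i^0\,\big(\st(i)\wedge\forall x\leq1\,(Xx\leq i)\big). \]
 Either principle gives an $f$ such that, for all standard $X$, the number $fX$ is standard and $\forall x\leq1\,(Xx\leq fX)$. In particular $c:=f0$ is standard. For an arbitrary $g^{\sigma\to0}$, put
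 \[ X_g:=\lambda x.\,(c+1)\cdot\min\big(g(\min(x,1)),1\big), \]
 the inner minimum being pointwise. The standard constant functional $c+1$ majorises $X_g$, so $X_g$ is standard. If $\forall x\leq1\,(gx=0)$, then $X_g=0$, so $fX_g=c$ by extensionality. If $fX_g=c$, then $X_gx\leq c$ for all $x\leq1$, which forces $gx=0$. So $Eg:=|fX_g-c|$ witnesses $\EXH_\sigma$.

 \item For $g^{\sigma\to0}$ we have
 \[ \forall x\,(gx=0)\ \leftrightarrow\ \forall F^{(\sigma\to0)\to0}\leq1\,(Fg=F0). \]
 From left to right this is extensionality, and from right to left we take $F:=\lambda h.\min(hx,1)$. The type of $F$ has level $\lv\sigma+2$, so the right side has a characteristic term by point~1 and lemma~\ref{charterm}.\qedhere
\end{enumerate}
\end{proof}

\section{Bounded modified realisability with standardisation}

From now on, $\Delta$ is any set of internal sentences.

\begin{theorem}[extended soundness theorem of $\bb$]\label{soundb}
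Let $1\leq n\leq\omega$. If
\[ \DGb+\Ch_n+\Delta\vdash\Phi, \]
then we can extract closed monotone terms $\ul t$ of $\EHA$ such that
\[ \W_n+\Delta\vdash|\Phi|(\ul t). \]
\end{theorem}

\begin{proof}
We have $\DGb\vdash\Gamma\to\Phi$, where $\Gamma$ is a finite conjunction of universal closures of axioms in $\Ch_n+\Delta$. Theorem~\ref{DGthm} and erasure give closed monotone $\ul T$ with
\[ \EHA\vdash\mf\ul a\,\big(|\Gamma|(\ul a)\to|\Phi|(\ul T\,\ul a)\big). \]
So it is enough to find, for each added axiom $\Psi$, closed monotone $\ul s$ with $\W_n+\Delta\vdash|\Psi|(\ul s)$. Sentences in $\Delta$ are their own interpretations. In each of the other axioms, the premise and the conclusion have witnesses of the same types, and we show that the projections returning these witnesses unchanged will do. Put $\psi(x,y,\ul a):\equiv|\Phi_0(x,y)|(\ul a)$, where $\Phi_0$ is the formula in the axiom. It is internal and increasing in $\ul a$.
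\begin{description}
 \item[$\ACe$.] We need $\forall x\,\exists y\,\psi(x,y,\ul a)\to\exists f\,\forall x\,\psi(x,fx,\ul a)$, which is an instance of $\AC$.
 \item[$\Std_n$.] Unfolding the definition, we need, for monotone $Y$ and $\ul A$,
 \[ \forall z\,\forall x\maj z\,\exists y\maj Yz\;\psi(x,y,\ul Az)\to\exists f\maj Y\,\forall z\,\forall x\maj z\;\psi(x,fx,\ul Az). \]
 Take a total pair $(r,m)$ by lemma~\ref{pairs}. The premise, applied to $rx\maj mx$, gives the hypothesis of lemma~\ref{core}. Since the pair is total, that lemma gives the conclusion.
 \item[$\SAT_n$.] We need the same implication without the bounds on $y$ and $f$. It follows in the same way from the second version of lemma~\ref{core}.\qedhere
\end{description}
\end{proof}

\section{Bounded functional interpretation with standardisation}

In the presence of idealisation, local pairs are enough. This is what makes an exact result possible for $\B$.

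\begin{lemma}\label{tools}
The theory $\DGB$ proves the following.
\begin{enumerate}
 \item Every $\Phi$ is equivalent to $\mest\ul a\,\mfst\ul c\,\psi(\ul a,\ul c)$ for an internal $\psi$ that is increasing in $\ul a$ and decreasing in $\ul c$.
 \item If $\chi(w,\ul c)$ is internal and decreasing in $\ul c$, then $\mfst\ul c\,\exists w\,\chi\to\exists w\,\mfst\ul c\,\chi$.
 \item If $\Theta(x,\ul a)$ is increasing in $\ul a$, then
 \[ \fst x\,\mest\ul a\,\Theta(x,\ul a)\to\mest\ul A\,\mfst z\,\forall x\maj z\;\Theta(x,\ul Az). \]
\end{enumerate}
\end{lemma}

\begin{proof}\mbox{}
\begin{enumerate}
 \item Take $\psi:\equiv\mf\ul b\maj\ul c\;\Phi_\B(\ul a;\ul b)$, and use theorem~\ref{DGthm} and the downward closure of $\st$.
 \item The premise gives $\mfst\ul c\,\exists w\,\forall\ul d\maj\ul c\;\chi(w,\ul d)$, to which $\Iw$ applies.
 \item Since $\Theta$ is increasing, we may replace $\ul a$ by a bound on it at each step below. From the premise we get, successively,
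 \begin{align*}
  &\mfst z\,\forall x\,\big(x\maj z\to\mest\ul a\,\Theta(x,\ul a)\big), &&\text{(downward closure)}\\
  &\mfst z\,\forall x\,\mest\ul a\,\big(x\maj z\to\Theta(x,\ul a)\big), &&\text{($\mathsf{IP}$, internal premise)}\\
  &\mfst z\,\mest\ul a\,\forall x\maj z\;\Theta(x,\ul a), &&\text{($\Rw$)}\\
  &\mest\ul A\,\mfst z\,\forall x\maj z\;\Theta(x,\ul Az). &&\text{($\mAC$)}\qedhere
 \end{align*}
\end{enumerate}
\end{proof}

The following proof makes choices on bounded sets and then idealises. For finite sets, this pattern is found in Nelson~\cite{N88} and in the proof of countable saturation in~\cite{BBS17}.

\begin{proposition}\label{derive}
For $0\leq n\leq\omega$, we have $\DGB+\V_n\vdash\Ch_n$.
\end{proposition}

\begin{proof}
Write $\Phi(x,y)$ as $\mest\ul a\,\mfst\ul c\,\psi(x,y,\ul a,\ul c)$ by lemma~\ref{tools}(1).
\begin{description}
 \item[$\Std_n$.] Assume $\fst x\,\est y\,\Phi$. By $\MAJ$,
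 \[ \fst x\,\mest l,\ul a\;\exists y\maj l\;\mfst\ul c\,\psi(x,y,\ul a,\ul c). \]
 Lemma~\ref{tools}(3) gives standard monotone $Y,\ul A$ such that
 \begin{equation}\label{bounds}
  \mfst z\,\forall x\maj z\,\exists y\maj Yz\;\mfst\ul c\,\psi(x,y,\ul Az,\ul c).
 \end{equation}
 Fix standard monotone $k$ and $\ul c$, with $k$ of the type of $x$. Take a pair $(r,m)$ local at $k$ by lemma~\ref{pairs}; if $n=0$, take $r=m=\lambda x.\min(x,k)$. For \emph{every} $x$ we have $rx\maj mx\maj k$, so $mx$ is monotone and standard. Thus~\eqref{bounds} gives
 \[ \forall x\,\exists y\maj Y(mx)\;\psi(rx,y,\ul A(mx),\ul c). \]
 We apply lemma~\ref{core} and note that $x\maj z\maj k$ implies $rx=x$. This proves
 \[ \mfst k,\ul c\;\exists f\,\big(f\maj Y\wedge\forall z\maj k\,\forall x\maj z\;\psi(x,fx,\ul Az,\ul c)\big). \]
 The formula in brackets is internal and decreasing in $k,\ul c$. By lemma~\ref{tools}(2), a single $f$ satisfies it for all standard monotone $k,\ul c$. This $f$ is standard because $f\maj Y$.

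 Finally, let $x$ be standard and let $z$ be a standard majorant of $x$. Taking $k:=z$, we get $\mfst\ul c\,\psi(x,fx,\ul Az,\ul c)$. Since $\ul Az$ is standard and monotone, $\Phi(x,fx)$ follows.

 \item[$\SAT_n$.] The argument is the same, omitting $l$, $Y$ and the claim that $f$ is standard, and using the second version of lemma~\ref{core}.

 \item[$\ACe$, for $n\geq1$.] Assume $\forall x\,\exists y\,\Phi$. Since $\psi$ is increasing in $\ul a$, the principle $\Rw$ gives standard monotone $\ul a$ with $\forall x\,\exists y\,\mfst\ul c\,\psi(x,y,\ul a,\ul c)$. By $\AC$ we have $\mfst\ul c\,\exists f\,\forall x\,\psi(x,fx,\ul a,\ul c)$. Lemma~\ref{tools}(2) gives a single $f$, and it satisfies $\forall x\,\Phi(x,fx)$.\qedhere
\end{description}
\end{proof}

We arrive at the main theorem. Its case $n=0$ is Dinis and Gaspar's soundness theorem of $\B$, with $\st$ erased in the conclusion.

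\begin{theorem}[extended soundness theorem of $\B$]\label{soundB}
Let $0\leq n\leq\omega$. If
\[ \DGB+\Ch_n+\Delta\vdash\Phi, \]
then we can extract closed monotone terms $\ul t$ of $\EHA$ such that
\[ \V_n+\Delta\vdash\mf\ul b\,\Phi_\B(\ul t;\ul b). \]
\end{theorem}

\begin{proof}
By proposition~\ref{derive} we have $\DGB\vdash\delta\to\Phi$ for an internal sentence $\delta$ provable in $\V_n+\Delta$. The formula $(\delta\to\Phi)_\B(\ul a;\ul b)$ is $\delta\to\Phi_\B(\ul a;\ul b)$. So theorem~\ref{DGthm} and erasure give closed monotone $\ul t$ with $\EHA\vdash\delta\to\mf\ul b\,\Phi_\B(\ul t;\ul b)$.
\end{proof}

\begin{theorem}[characterisation of the extended theories]\label{char}
Let $n\in\{0,1,2,\omega\}$.
\begin{enumerate}
 \item The theories $\DGB+\Ch_n$ and $\DGB+\V_n$ have the same theorems.
 \item The converse of theorem~\ref{soundB} holds.
 \item The internal theorems of $\DGB+\Ch_n+\Delta$ are exactly the theorems of $\V_n+\Delta$. So $\V_n$ cannot be weakened in theorem~\ref{soundB}.
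\end{enumerate}
\end{theorem}

\begin{proof}\mbox{}
\begin{enumerate}
 \item One direction is proposition~\ref{derive}. For the other, $\Ch_n$ contains $\AC$ if $n\geq1$, and lemma~\ref{reverse} gives $\EXH_{0\to0}$ if $n=2$ and every $\Q_\sigma$ if $n=\omega$.
 \item If $\V_n+\Delta\vdash\mf\ul b\,\Phi_\B(\ul t;\ul b)$ with $\ul t$ closed and monotone, then $\DGB+\Ch_n+\Delta$ proves $\Phi^\B$ by point~1, and so it proves $\Phi$ by theorem~\ref{DGthm}.
 \item Apply theorem~\ref{soundB} and point~2 to an internal $\Phi$.\qedhere
\end{enumerate}
\end{proof}

For $3\leq n<\omega$ we do not claim that $\V_n$ is optimal: it contains $\Q_\sigma$ for $\lv\sigma\leq n-1$, while lemma~\ref{reverse} recovers it only for $\lv\sigma\leq n-3$.

In the applications below, $\mathsf Z_n$ is classical $n$th-order arithmetic, with numerical equations and membership as atomic formulas and with full induction and comprehension. The schema $\mathsf{CA}$ is $\exists f\,\forall x^\sigma\,(fx=0\leftrightarrow\phi)$, for all $\sigma$ and all internal $\phi$ not containing $f$.

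\begin{application}\label{appl}\mbox{}
\begin{enumerate}
 \item If $\DGB+\Ch_n+\Delta\vdash\fst x\,\est y\,\phi$, then $\V_n+\Delta\vdash\forall z\,\forall x\maj z\,\exists y\maj tz\;\phi$ for a closed monotone term $t$. For $n\geq1$, the same holds with $\DGb$ and $\W_n$.
 \item If $n\in\{0,1,2,\omega\}$ and $\DGB+\Ch_n+\Delta$ proves $\fst x\,\est y\,\Phi$, then it proves $\mfst z\,\forall x\maj z\,\exists y\maj tz\;\Phi$ for a closed monotone term $t$.
 \item The theories $\DGB+\Ch_2$ and $\DGb+\Ch_2$ are conservative over $\HA$.
 \item For $3\leq n<\omega$, the theory $\EHAst+\MAJ+\Std_n$ interprets $\mathsf Z_n$ and proves the consistency of $\mathsf Z_2$. So the level $2$ in point~3 is optimal.
 \item The theories $\EHAst+\MAJ+\Std_\omega$, $\DGB+\Ch_\omega$ and $\EPA+\mathsf{CA}$ prove the same $\exists$-free internal sentences. In particular, they are equiconsistent.
\end{enumerate}
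Points~4 and~5 also hold with $\SAT$ in place of $\Std$.
\end{application}

\begin{proof}\mbox{}
\begin{enumerate}
 \item Unfold the interpretations of $\fst x\,\est y\,\phi$ in theorems~\ref{soundB} and~\ref{soundb}.
 \item Theorem~\ref{soundB} gives closed monotone $t,\ul s$ such that $\V_n+\Delta$ proves
 \[ \mf z,\ul c\;\forall x\maj z\,\exists y\maj tz\;\mf\ul b\maj\ul c\;\Phi_\B(\ul sz;\ul b). \]
 By theorem~\ref{char}, the nonstandard theory proves this too. For standard monotone $z$ and $x\maj z$, lemma~\ref{tools}(2) gives $y\maj tz$ with $\mfst\ul b\,\Phi_\B(\ul sz;\ul b)$. This implies $\Phi^\B$, and so $\Phi$.
 \item By theorems~\ref{soundB} and~\ref{soundb}, every internal theorem of either theory is provable in $\W_2$. We prove in section~\ref{recover} that $\W_2$ is conservative over $\HA$.
 \item Formulate $\mathsf Z_n$ with $\wedge$, $\to$, $\forall$ and falsity $0=1$. Interpret numbers as arbitrary objects of type $0$. For $1\leq j<n$, interpret objects of order $j+1$ as the functionals $X\leq1$ of pure type $j$, and $x\in X$ as $Xx=0$. Lemma~\ref{reverse} gives $\Q_0$ and $\EXH_j$ for these $j$, so every interpreted formula $\phi$ has a characteristic term $t_\phi$. Hence these formulas are decidable and obey classical logic. Comprehension is witnessed by $\lambda x.\min(t_\phi,1)$, and induction is internal induction. The interpretation fixes $\Pi^0_1$ sentences, and $\mathsf Z_3$ proves the consistency of $\mathsf Z_2$.
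 \item Let $\psi$ be an $\exists$-free sentence. The first theory is contained in the second.

 If the second proves $\psi$, then $\V_\omega\vdash\psi$ by theorem~\ref{soundB}. So $\V_1\vdash\chi(\ul E)\to\psi$, where the $\exists$-free formula $\chi(\ul E)$ says that $\ul E$ witness finitely many $\Q_\sigma$. Theorem~\ref{mr} removes $\AC$, and each $\Q_\sigma$ is an instance of $\mathsf{CA}$, so the third theory proves $\psi$.

 If the third proves $\psi$, then apply the G\"odel--Gentzen negative translation. It produces $\exists$-free formulas, fixes $\psi$ up to equivalence, and takes $\EPA$ into $\EHA$. By lemma~\ref{charterm} it takes instances of $\mathsf{CA}$ to consequences of the $\Q_\sigma$. So the first theory proves $\psi$ by lemma~\ref{reverse}.\qedhere
\end{enumerate}
\end{proof}

\section{Transfer}

Universal transfer $\Tall$ is the schema $\fst\ul p\,(\fst\ul x\,\phi\to\forall\ul x\,\phi)$, where $\ul p,\ul x$ include all free variables of the internal formula $\phi$. It is stated in~\cite[section~5]{DG} that $\EHAst+\Tall$ is inconsistent. The proof given there starts from a nonstandard number. Idealisation supplies one, so $\DGB+\Tall$ is indeed inconsistent. That hypothesis cannot be dropped, as the next theorem shows.

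\begin{theorem}\label{transfer}
Let $\mathsf U$ be $\V_1$ plus $\forall x^\sigma\,\exists z\,(x\maj z)$ for all $\sigma$.
\begin{enumerate}
 \item If $\DGb+\Ch_\omega+\Tall\vdash\Phi$, then $\mathsf U\vdash|\Phi|(\ul t)$ for some closed monotone $\ul t$.
 \item The internal theorems of $\DGb+\Ch_\omega+\Tall$ are exactly the theorems of $\mathsf U$.
 \item The theory $\DGb+\Ch_\omega+\Tall$ is consistent.
\end{enumerate}
\end{theorem}

\begin{proof}\mbox{}
\begin{enumerate}
 \item Erasure takes $\EHAst+\MAJ+\Std_\omega$ into $\mathsf U$, so $\mathsf U\vdash\Q_\sigma$ by lemma~\ref{reverse}. Also $\mathsf U\vdash\GM_\sigma$ by $\AC$. Hence $\mathsf U\vdash\W_\omega$, and the proof of theorem~\ref{soundb} leaves only $\Tall$ to be checked. Its interpretation has no witnesses. It says, for majorisable $\ul p$, that if $\phi$ holds for all majorisable $\ul x$, then it holds for all $\ul x$. This is provable in $\mathsf U$.
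 \item One inclusion is point~1. For the other, apply $\MAJ$ and then $\Tall$ to the formula $\exists z\,(x\maj z)$.
 \item Over $\V_1$, the theory $\mathsf U$ is axiomatised by the sentences $\exists w\,\forall x^\sigma\,(x\maj wx)$. By theorem~\ref{mr} and point~2, it is enough to satisfy these in a model of $\EHA$.

 We use Bezem's model $\mathcal M$~\cite{Bez}, in which $\mathcal M_{\rho\to\sigma}$ consists of all maps $\mathcal M_\rho\to\mathcal M_\sigma$ that are majorised by such a map. Maps $x,z\colon\mathcal M_{\ul\rho}\to\mathbb N$ satisfying the right side of~\eqref{unfold} belong to $\mathcal M_{\ul\rho\to0}$ after currying~\cite[chapter~3]{K08}. For $x\in\mathcal M_{\ul\rho\to0}$, let $wx\ul v$ be the least upper bound of $\{x\ul u:\ul u\maj\ul v\}$, which is finite because $x$ has a majorant. The proof of lemma~\ref{envelope} shows that $wx\in\mathcal M$, that $x\maj wx$, and that $x\maj z$ implies $wx\maj z$. So the identity majorises $w$, and $w\in\mathcal M$.\qedhere
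\end{enumerate}
\end{proof}

\section{Recovering Heyting arithmetic}\label{recover}

It remains to prove the conservation result used in application~\ref{appl}(3).

\begin{theorem}\label{goodman}
The theory $\W_2=\EHA+\AC+\SUP$ is conservative over $\HA$.
\end{theorem}

Without $\SUP$, this is Beeson's extensional version~\cite{Bee} of Goodman's theorem~\cite{G}. Troelstra~\cite{T74,T77} proved related results for the fan theorem and the fan functional. We have not found the combined statement, so we prove it, using known tools:
\begin{enumerate}
 \item extensional realisability, canonical realisers and forcing, along the lines of Van den Berg and Van Slooten~\cite{BS};
 \item sheaves over uniformly continuous maps, as in~\cite{EX,HM}.
\end{enumerate}

Let $\EL$ be intuitionistic elementary analysis~\cite[section~1.9]{T73}: $\HA$ with function variables, $\lambda$-abstraction, primitive recursion, full induction and quantifier-free choice for numbers. Write $2^N$ for the set of binary strings of length $N$, and $\bar\beta i$ for the initial segment of $\beta$ of length $i$. The schema $\FAN$ is
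\[ \forall\beta\leq1\,\exists i\,R(\bar\beta i)\to\exists N\,\forall s\in2^N\,\exists i\leq N\,R(\bar si), \]
for quantifier-free $R$ with parameters. We treat $\vee$ as defined by $\exists$, and falsity as $0=1$. For an arithmetical formula $\psi(j)$, let
\[ \mathrm{En}_\psi(\gamma):\equiv\forall j\,\big(\psi(j)\leftrightarrow\exists i\,(\gamma i=j+1)\big). \]
Fix an arithmetical sentence $\phi$. Theorem~\ref{goodman} is the composition of the next three lemmas.

\begin{lemma}\label{stepone}
If $\W_2\vdash\phi$, then $\EL+\FAN\vdash\mathrm{En}_\psi(\gamma)\to\phi$ for some arithmetical $\psi$.
\end{lemma}

\begin{proof}
Let $\exists y\,\chi_e(\ul x,y)$, for $e<p$, be the existential subformulas of $\phi$. Let $\psi(j)$ say that $j=\langle e,\ul x,y\rangle$ with $e<p$ and $\chi_e(\ul x,y)$. We reason in $\EL+\FAN$ and assume $\mathrm{En}_\psi(\gamma)$.

We use Kleene's partial continuous application $ab$ of functions to functions, and identify numbers with constant functions. Provably in $\EL$, it has $\lambda$-abstraction (abstractions being always defined), pairing $\langle a,b\rangle$ with projections $a_0,a_1$, and a recursor, and it represents the functionals that are partial recursive in given functions~\cite[section~1.9]{T73}.

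\emph{The type structure.} Let $a\approx_0b$ mean that $a$ and $b$ are the same number. Let $a\approx_{\rho\to\sigma}b$ mean that $ac\approx_\sigma bd$ whenever $c\approx_\rho d$. Such assertions always include definedness. These partial equivalence relations form a type structure $\mathcal K$ in which defined equality at type $\sigma$ is $\approx_\sigma$, by induction on $\sigma$. So $\mathcal K$ is a model of $\EHA$, already in $\EL$. There is a total recursive operation $\beta\mapsto\beta^\dagger$ such that $\beta^\dagger$ applied to $i$ is $\beta(i)$, and every element of type $1$ is $\approx_1$-related to some $\beta^\dagger$.

The structure $\mathcal K$ satisfies $\SUP$. Indeed, let $g\approx_2g$. For each binary $\beta$, the number $g\beta^\dagger$ results from a terminating computation with oracles $g$ and $\beta$. Let $R(s)$ say that this computation halts within $|s|$ steps, consulting only the initial segment $s$ of $\beta$. This is decidable and preserved by extending $s$. By $\FAN$ there is an $N$ with $R(s)$ for all $s\in2^N$. Search for such an $N$ and return the largest of the outputs. This procedure is partial recursive in $g$. Its value is the maximum of $g$ on the binary elements of type $1$, so it respects $\approx_2$ and witnesses $\SUP$.

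\emph{The realisability.} For internal $\chi$ with parameters in $\mathcal K$, define $a\approx_\chi b$ by the following clauses:
\begin{center}
\begin{tabular}{ll}
 $\chi$ atomic: & $\chi$ holds in $\mathcal K$;\\
 $\chi\wedge\chi'$: & $a_0\approx_\chi b_0$ and $a_1\approx_{\chi'}b_1$;\\
 $\chi\to\chi'$: & $ac\approx_{\chi'}bd$ whenever $c\approx_\chi d$;\\
 $\forall x^\sigma\chi(x)$: & $ac\approx_{\chi(c)}bd$ whenever $c\approx_\sigma d$;\\
 $\exists x^\sigma\chi(x)$: & $a_0\approx_\sigma b_0$ and $a_1\approx_{\chi(a_0)}b_1$.
\end{tabular}
\end{center}
By induction on $\chi$, this relation is symmetric and transitive, and is unchanged if the parameters are replaced by related ones. We say that $a$ \emph{realises} $\chi$ if $a\approx_\chi a$. Abstraction, application, pairing and projections preserve these relations, so the usual terms realise intuitionistic logic. The recursor realises induction, by induction in $\EL$. The term $\lambda a.\langle\lambda x.(ax)_0,\lambda x.(ax)_1\rangle$ realises $\AC$; the clause for $\exists$ ensures that $\lambda x.(ax)_0$ belongs to $\mathcal K$.

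\emph{Canonical realisers.} By searching through $\gamma$, we obtain elements $\varepsilon_e$ such that, whenever $\exists y\,\chi_e(\ul x,y)$, the value $\varepsilon_e\ul x$ is defined and $\chi_e(\ul x,\varepsilon_e\ul x)$ holds. For each $\chi$ whose existential subformulas are among the $\exists y\,\chi_e$, define a term $J_\chi$. It is $0$ for atomic $\chi$, and
\begin{align*}
 J_{\chi\wedge\chi'}&:=\langle J_\chi,J_{\chi'}\rangle, & J_{\chi\to\chi'}&:=\lambda c.J_{\chi'},\\
 J_{\forall x\chi}&:=\lambda x.J_\chi, & J_{\exists y\chi_e}&:=\langle\varepsilon_e\ul x,J_{\chi_e}[\varepsilon_e\ul x/y]\rangle.
\end{align*}
Only variables of type $0$ are free in $J_\chi$. A simultaneous induction shows that a realised $\chi$ holds in $\mathcal K$, and that if $\chi$ holds in $\mathcal K$, then $J_\chi$ is defined and realises it. In the case of $\to$, each of the two claims uses the other one for the antecedent.

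The remaining axioms of $\EHA$ are $\exists$-free and hold in $\mathcal K$, so they are realised. The same is true of the matrix of $\SUP$ at the witness constructed above, so $\SUP$ is realised. Therefore $\phi$ is realised, and so it holds in $\mathcal K$. As $\phi$ is arithmetical, it holds.
\end{proof}

\begin{lemma}
If $\chi(\gamma)$ has no function quantifiers and $\EL+\FAN\vdash\chi(\gamma)$, then $\EL\vdash\chi(\gamma)$.
\end{lemma}

\begin{proof}
We reason in $\EL$, with $\xi$ ranging over binary sequences. A \emph{table} is a function $2^N\to\mathbb N$ for some $N$, viewed as a function of $\xi$. A \emph{name} $a$ is a sequence of tables, and $a_\xi$ is the sequence of their values at $\xi$. A \emph{map} is a name with binary values. Names can be composed with maps. For a binary string $s$, let $c_s$ be the map $\xi\mapsto s*\xi$. We use two facts.
\begin{enumerate}
 \item Given a map $t$ and $N$, there is an $N'$ such that each $t\circ c_{s'}$ with $s'\in2^{N'}$ equals $c_s\circ t'$ for some $s\in2^N$ and some map $t'$. It is enough that $N'$ bound the depths of the first $N$ tables of $t$.
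 \item The value of a numerical term at $\ul i,\ul a_\xi$ is given by a table that is primitive recursive in $\ul i,\ul a$. This follows by induction on the term. In particular, function terms evaluated at names are names.
\end{enumerate}

Let number variables range over numbers and function variables over names. We define $\Vdash\chi(\ul a)$ to commute with $\wedge$ and with $\forall i^0$, and otherwise by:
\begin{center}
\begin{tabular}{ll}
 $\chi$ atomic: & $\chi(\ul a_\xi)$ for all $\xi$;\\
 $\chi\to\chi'$: & for all maps $t$, if $\Vdash\chi(\ul a\circ t)$, then $\Vdash\chi'(\ul a\circ t)$;\\
 $\forall\alpha\,\chi$: & $\Vdash\chi(\ul a\circ t,b)$ for all maps $t$ and names $b$;\\
 $\exists v\,\chi$: & $\exists N\,\forall s\in2^N\,\exists v\;{\Vdash}\,\chi(\ul a\circ c_s,v)$, with $v$ a number or a name.
\end{tabular}
\end{center}
By induction on $\chi$, using fact~1, forcing depends only on $\xi\mapsto\ul a_\xi$, is preserved by composition with maps, and is \emph{local}: if $\Vdash\chi(\ul a\circ c_s)$ for all $s\in2^N$, then $\Vdash\chi(\ul a)$. So intuitionistic logic is forced, as in any sheaf semantics. Locality is what handles $\exists$-elimination, and also the instantiation of numerical terms, which are locally constant by fact~2.

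The quantifier-free axioms of $\EL$ hold at each $\xi$, so they are forced, and induction is forced by induction. For quantifier-free choice we may take the matrix $R$ atomic. If $\Vdash\forall i\,\exists j\,R(i,j,\ul a)$, then for each $i$ there is a table $T$ with $\forall\xi\,R(i,T(\xi),\ul a_\xi)$. By fact~2 this condition on $T$ is primitive recursive in $\ul a$, so quantifier-free choice gives the required name. Thus $\EL$ is forced.

For $\FAN$ we may therefore replace $R$ and the bounded formula in the conclusion by equivalent atomic formulas. Suppose that the premise is forced with parameters $\ul a$. Let $e$ and $o$ be the maps that extract the even and the odd part of $\xi$. Then $\Vdash\exists i\,R(\bar oi,\ul a\circ e)$. Let $N$ bound the finitely many values of $i$ given by the clause for $\exists$. Every pair of binary sequences is $(e_\xi,o_\xi)$ for some $\xi$. Hence $\forall s\in2^N\,\exists i\leq N\,R(\bar si,\ul a_\xi)$ holds for every $\xi$, and the conclusion is forced.

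Finally, take the constant name of $\gamma$, which is fixed by all maps. By induction, a formula without function quantifiers is forced at this name if and only if it holds of $\gamma$.
\end{proof}

\begin{lemma}
If $\EL\vdash\mathrm{En}_\psi(\gamma)\to\phi$, then $\HA\vdash\phi$.
\end{lemma}

\begin{proof}
Interpret function variables as indices of total functions recursive in $\gamma$. This gives a proof of $\phi$ in $\HA$ extended with a predicate $G$ for the graph of $\gamma$, induction for all formulas, the axiom that $G$ is a total function, and $\mathrm{En}_\psi$.

We eliminate $G$ by forcing in $\HA$. A \emph{condition} is a finite sequence in which every nonzero entry $j+1$ satisfies $\psi(j)$. A property holds \emph{densely beyond} $p$ if every condition extending $p$ has an extension with that property. We define forcing as follows:
\begin{enumerate}
 \item $p$ forces an equation if the equation holds;
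 \item $p\Vdash G(i,j)$ if, densely beyond $p$, the $i$th entry is $j$;
 \item forcing commutes with $\wedge$ and $\forall$;
 \item $p\Vdash\chi\to\chi'$ if every extension of $p$ that forces $\chi$ forces $\chi'$;
 \item $p\Vdash\exists i\,\chi$ if, densely beyond $p$, some $\chi(i)$ is forced.
\end{enumerate}
By induction on formulas, forcing persists under extension, it holds at $p$ if it holds densely beyond $p$, and it is equivalent to truth for formulas without $G$. So logic and induction are forced. Uniqueness of values is clear, and totality is forced because we can append zeros. If $\psi(j)$, then we can append $j+1$ to any condition. Conversely, if a condition contains $j+1$, then $\psi(j)$. So $\mathrm{En}_\psi$ is forced. Hence $\phi$ is forced, and so it holds.
\end{proof}

We end by showing that $\HA$ cannot be replaced by $\EHA$ in application~\ref{appl}(3), even at level~$1$. The argument uses nothing about $\st$ except that closed terms are standard, so it also applies to the system $\mathsf H$. That system is conservative over $\EHA$~\cite{BBS12,BBS17}.

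\begin{proposition}\label{levelone}
Over $\EHA$ plus the standardness of closed terms, each of $\Std_1$ and $\SAT_1$ implies an internal sentence that $\EHA$ does not prove. Consequently:
\begin{enumerate}
 \item $\DGb$ and $\DGB$ prove neither $\Std_1$ nor $\SAT_1$;
 \item $\mathsf H$ does not prove full saturation, and $\mathsf H$ with full saturation is not conservative over $\EHA$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $d$ be a closed term such that $di$ is $1$ if $i$ codes a proof of $0=1$ in $\EPA+\Q_0$, and $0$ otherwise. Then $d=0$ is true. Put
\[ \mathsf{WLPO}:\equiv\forall h^1\,(h=0\vee\neg\,h=0),\qquad \theta:\equiv\mathsf{WLPO}\to\exists f^2\,(f0=fd\to d=0). \]
From $\mathsf{WLPO}$ we get $\fst h\,\est y^0\,(y=0\leftrightarrow h=0)$. Either principle gives an $f$ with $fh=0\leftrightarrow h=0$ for all standard $h$, in particular for $0$ and $d$. This proves $\theta$.

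Suppose that $\EHA\vdash\theta$. Then $\EL$ proves that $\theta$ holds in the structure $\mathcal K$ of lemma~\ref{stepone}. If $\mathsf{WLPO}$ holds, then it holds in $\mathcal K$, and we get an $f$ in $\mathcal K$ as in $\theta$. The computation of $f\beta^\dagger$ at $\beta=0$ consults only finitely many values of $\beta$. Hence
\[ \EL+\mathsf{WLPO}\vdash\exists N\,\big(\forall i<N\,(di=0)\to d=0\big). \]
Let $\chi(E)$ be the $\exists$-free formula saying that $E\leq1$ and that $E$ witnesses $\Q_0$. It implies $\mathsf{WLPO}$, and $\V_1$ contains $\EL$. So theorem~\ref{mr} gives a closed term $t$ with
\[ \EHA\vdash\chi(E)\wedge\forall i<tE\,(di=0)\to d=0. \]
Let $\tilde t$ be a closed majorant of $t$. From $E\maj1$ we get $tE\leq\tilde t1$, and $\tilde t1$ is provably equal to a numeral. Below that numeral, $di=0$ is provable by computation. Hence $\EPA+\Q_0\vdash d=0$, contradicting G\"odel's second incompleteness theorem.

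The two consequences follow because $\mathsf H$ is conservative over $\EHA$, and so are $\DGb$ and $\DGB$, by theorem~\ref{DGthm} and erasure.
\end{proof}

\end{document}
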